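\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sw}{sw}
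\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spe}{sp}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Twisted root numbers of abelian varieties with wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local root number of an abelian variety twisted by a self-dual Artin representation, over any non-Archimedean local field and with no condition on the ramification of either. For tame reduction this was done by Bisatt. In odd residue characteristic we show that his formulae hold in general after multiplication by an explicit sign, read off from the ramification groups and the leading terms of their action on a uniformiser. In residue characteristic two we prove that no bounded number of leading terms suffices, and give instead a formula in terms of a Jacobi symbol and norm residue symbols. As an application, we characterise the abelian varieties in odd residue characteristic whose root number is $1$ over every quadratic extension.
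\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a global field $\KK$, and let $\tau$ be a self-dual representation of a finite Galois group $\Gal(\mathcal F/\KK)$. According to the Birch and Swinnerton-Dyer conjecture for Artin twists, $L(A,\tau,s)$ vanishes at $s=1$ to order $\langle A(\mathcal F)\otimes\C,\tau\rangle$. Comparing this with the expected sign $W(A/\KK,\tau)$ of the functional equation leads to the following statement.

\begin{conj}[Twisted parity conjecture]
$W(A/\KK,\tau)=(-1)^{\langle A(\mathcal F)\otimes\C,\,\tau\rangle}$.
\end{conj}

The left hand side is a product of local root numbers. Brauer induction reduces each of them in principle to Gauss sums over many auxiliary fields, but for applications one wants a formula. The aim of this paper is to give one for every $A$, every $\tau$ and every place.

Rohrlich \cite{Roh96} did this for twists of elliptic curves in residue characteristic $p\geqslant5$. Sabitova \cite{Sab07} extended his method to abelian varieties, and Bisatt \cite{Bis19} obtained explicit formulae, twisted and untwisted, whenever the reduction is tame. We recall the untwisted one, in the notation of \S\ref{notation}.

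\begin{theorem}[{\cite[\S1.2 and Appendix A]{Bis19}}]\label{bisatt}
If $A/K$ has tame reduction, then
\[
W(A/K)=\Bigl(\prod_{e}W_{q,e}^{m_e}\Bigr)(-1)^{\langle\one,\rho_T\rangle}W_{q,2}^{m_T},
\]
where, with $\ell$ an odd prime and $k\geqslant1$,
\[
W_{q,e}=\begin{cases}
\leg{q}{\ell}&\text{if }e=\ell^k,\\
\leg{-1}{q}&\text{if }e=2,\text{ or }e=2\ell^k\text{ and }\ell\equiv3\bmod4,\\
\leg{-2}{q}&\text{if }e=4,\\
\leg{2}{q}&\text{if }e=2^k\geqslant8,\\
1&\text{otherwise.}
\end{cases}
\]
More generally, $W(V)=\prod_eW_{q,e}^{m_e(V)}$ for every tame symplectic Weil representation $V$ on which $\iota$ has characteristic polynomial in $\Z[x]$.
\end{theorem}

For wild reduction, untwisted formulae were found for elliptic curves by Kobayashi \cite{Kob02} and by T. and V. Dokchitser \cite{DD08,DD11}. Melninkas treated abelian varieties with real multiplication \cite{Mel19} and maximally ramified $5$-adic curves of genus two \cite{Mel21}, and Bisatt treated maximally ramified curves $y^2=f(x)$ with $\deg f=p$ \cite{Bis21}. The twisted problem is a larger one. Root numbers of $A$ over extensions of $K$ only give the twists by virtual permutation representations, and the wild parts of $A$ and $\tau$ can cancel in the tensor product. Both points are illustrated in \S\ref{example}.

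\subsection{Notation}\label{notation}
All extensions are separable. Weil representations are complex and, apart from $\rho_A$, $\rho_B$ and the cyclotomic character $\chi_{cyc}$, unitary. The Artin map sends uniformisers to geometric Frobenius elements.

\medskip
\noindent\begin{tabular}{l p{0.76\linewidth}}
$K,\ \WW_K$ & a non-Archimedean local field of any characteristic, and its Weil group,\\
$\OO_K,\m_K,\pi_K,v_K$ & its integers, maximal ideal, a uniformiser and the normalised valuation,\\
$q=q_K=p^{f_K}$ & the size of its residue field,\\
$\tr$ & the trace to $\F_p$ of a residue class,\\
$\zeta_n$ & $\exp(2\pi\sqrt{-1}/n)$,\\
$\psi,\ \psi_E$ & an additive character of $K$ with $\psi(x)=\zeta_p^{\tr x}$ on $\OO_K$, and $\psi\circ\Tr_{E/K}$,\\
$\eta,\ \sign_{E/K}$ & the unramified quadratic character, and $\det\Ind_{E/K}\one$,\\
$(\,,\,)_E$ & the quadratic Hilbert symbol of $E$,\\
$a(V),\sw(V),V^I$ & the Artin and Swan conductor exponents and the inertia invariants of $V$,\\
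$o(V)$ & the number of irreducible summands of $V$ of dimension $>1$, with multiplicity,\\
$\rho_A$ & $\cong\rho_B\oplus(\rho_T\otimes\chi_{cyc}^{-1}\otimes\spe(2))$, the Weil--Deligne representation of an abelian variety $A/K$; here $\rho_T$ is an Artin representation over $\Z$ \cite[\S2]{Bis19},\\
$\sigma$ & $\rho_B\otimes\chi_{cyc}^{1/2}$, a symplectic Weil representation,\\
$W(A/K,\tau)$ & $W(\rho_A\otimes\tau)$.
\end{tabular}
\medskip

Choose a finite Galois extension $L/K$ over which the Weil representations under discussion become unramified. Let $G$ be the Weil group of $L^{ur}/K$ and $G_0\supset G_1\supset\cdots$ the ramification groups of $L/K$, viewed inside $G$. By Schur--Zassenhaus, $G_1$ has a cyclic complement $\langle\iota\rangle$ in $G_0$. By the Frattini argument some Frobenius element normalises it, so $G=G_1\rtimes\Gamma$ with $\Gamma$ generated by these two elements. For a representation $V$ of $G$, or of a subgroup containing $G_1$, let $V^t$ be its composite with the projection to $\Gamma$. This is a tame representation.

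As in \cite{Bis19}, $m_e(V)$ is the number of eigenvalues of $V(\iota)$ of order $e$, divided by $\max(2,\varphi(e))$. We put $m_e=m_e(\sigma)$. The multiplicity of $\zeta$ as an eigenvalue of $V(\iota)$ is $\mu_V(\zeta)$, and $m_T=\mu_{\rho_T}(-1)$.

\subsection{Statement of results}
Suppose first that $p$ is odd. Write $x\sim y$ if $x/y\in1+\m_L$, and put $\partial(g)=1-g(\pi_L)/\pi_L$ for $g\in G_0\setminus\{1\}$. Let $X$ be the set of non-trivial characters of the groups $G_i/G_{i+1}$ with $i\geqslant1$. The group $G/G_1$ acts on it. For a character $\xi\in X$ of $G_i/G_{i+1}$, let $V_\xi$ be the $\xi$-eigenspace of $G_i$ in $V$, and put
\[
d_\xi=\prod_{g\in G_0\setminus G_i}\partial(g)\prod_{g\in G_i,\ \xi(g)=\zeta_p}\partial(g)^p .
\]
Let $E_\xi\supset F_\xi$ be the tame extensions of $K$ fixed by the stabilisers of $\xi$ and of $\{\xi,\xi^{-1}\}$, so that $V_\xi$ is a representation of $\WW_{E_\xi}$. Let $X_{ur}$ (resp.\ $X_{ram}$) be a set of representatives for the orbits in $X$ with $E_\xi/F_\xi$ unramified (resp.\ ramified) quadratic.

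Let $\xi\in X_{ram}$ and $E=E_\xi$. By Lemma \ref{D} there is $D_\xi\in E$, of odd valuation $s$, with $D_\xi\sim d_\xi^{|G_1|^2}$. Define a tame character of $E^\times$, of order dividing $4$, by
\[
\kappa_\xi(x)=\gamma_E^{v_E(x)}\bigl(x,\,(-1)^{\frac{s-1}2}e(E/K)D_\xi\bigr)_E,
\qquad
\gamma_E=\begin{cases}(-1)^{f_E}&\text{if }p\equiv1\bmod4,\\(-\zeta_4)^{f_E}&\text{if }p\equiv3\bmod4.\end{cases}
\]
Finally, set
\[
l(V)=\sum_{\xi\in X_{ur}}\bigl(\sw(V_\xi)+\dim(V_\xi^t)^I\bigr)+\sum_{\xi\in X_{ram}}\bigl(\langle\kappa_\xi,V_\xi^t\rangle+o(V_\xi^t)\bigr).
\]

\begin{theorem}\label{odd}
If $p$ is odd, every symplectic Weil representation $V$ satisfies $W(V)=(-1)^{l(V)}W(V^t)$.
\end{theorem}

The factor $W(V^t)$ is an elementary function of $q$ and the eigenvalues of $\iota$ (Lemma \ref{tame}). For abelian varieties it is enough to consider orthogonal twists, by Remark \ref{global}.

\begin{theorem}\label{oddA}
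Let $p$ be odd, let $A/K$ be any abelian variety and let $\tau$ be any orthogonal Artin representation. Then
\begin{align*}
W(A/K)&=\Bigl(\prod_eW_{q,e}^{m_e}\Bigr)(-1)^{\langle\one,\rho_T\rangle}W_{q,2}^{m_T}\,(-1)^{l(\sigma)},\\
W(A/K,\tau)&=W(A/K)^{\dim\tau}\,(\det\tau)(-1)^{\dim A}\,(-1)^{l_1+l_2+l_3},
\end{align*}
where
\begin{gather*}
l_1=\langle\rho_T,\tau\rangle+\langle\one,\rho_T\rangle\dim\tau,\qquad
l_2=\sum_{e\geqslant3}m_e\sum_\zeta\bigl(\mu_\tau(\zeta)+\mu_\tau(-1)\bigr),\\
l_3=l(\sigma\otimes\tau)+l(\sigma)\dim\tau,
\end{gather*}
and $\zeta$ runs over representatives for the orbits of $\zeta\mapsto\zeta^q$ on the primitive $e$-th roots of unity.
\end{theorem}

Besides the abstract representations of $G$, these formulae involve only leading terms: the action of $G$ on $(L^{ur})^\times/(1+\m)$ and the classes of the $\partial(g)$ in this group. One would like the same for $p=2$. We show in Proposition \ref{sharp} that this is impossible, even with $1+\m^n$ in place of $1+\m$ for any fixed $n$. What is needed instead is the following norm residue symbol.

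\begin{definition}\label{symbol}
Let $p=2$ and let $\chi$ be a character of $E^\times$ with $a=a(\chi)\geqslant2$. We define a root of unity $\epsilon(\chi)$ and an additive character $\tilde\chi$ of $\m_E^{\lfloor a/2\rfloor}$. If $a$ is even, put $\epsilon(\chi)=1$ and $\tilde\chi(x)=\chi(1+x)$. If $a$ is odd, choose $\varpi$ of valuation $\frac{a-1}2$ with $\chi(1+\varpi^2u)=(-1)^{\tr u}$ for $u\in\OO_E$, and put
\[
\epsilon(\chi)=-(-\zeta_8)^{f_E},\qquad\tilde\chi(\varpi u)=\chi(1+\varpi u)\,\zeta_4^{T(u)},
\]
where $T(u)\in\Z_2$ is the trace of the Teichm\"uller lift of $u\bmod\m_E$ to the Witt vectors.

Now let $E/F$ be a quadratic extension with character $\omega$, and $\chi$ any character of $E^\times$ with $\chi|_{F^\times}=\omega$. Set
\[
[\chi]=\begin{cases}
(-1)^{a(\chi)}\chi(\delta)&\text{if $E/F$ is unramified},\\[2pt]
\chi\bigl(-\Tr_{E/F}(c)/c\bigr)\,\epsilon(\chi)/\epsilon(\omega)&\text{if $E/F$ is ramified}.
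\end{cases}
\]
Here $\delta$ is a unit of trace zero, and $c\in E$ is any element such that $x\mapsto\psi_E(cx)$ extends both $\tilde\chi$ and $\tilde\omega$. Such a $c$ exists by Lemma \ref{bracket}, and the conditions on it are linear.
\end{definition}

\begin{theorem}\label{two}
Let $p=2$ and let $V$ be a symplectic Weil representation. Choose $L$ so that each irreducible summand of $V$ with finite image factors through $\Gal(L/K)$. Let $K'$ be the fixed field of a Sylow $2$-subgroup and $m=e(K'/K)$. Then there is a decomposition
\[
V|_{K'}\cong Y\oplus Y^*\oplus\bigoplus_j\Ind_{E_j/K'}\chi_j,
\]
with $K'\subset F_j\subset E_j\subset L$, $[E_j:F_j]=2$ and $\chi_j|_{F_j^\times}=\sign_{E_j/F_j}$. For any such decomposition,
\[
W(V)=(-1)^{o(V^{G_1})}\leg qm^{\sw(V)}(\det Y)(-1)\prod_j\sign_{F_j/K'}(-1)\,[\chi_j].
\]
For any abelian variety $A/K$ and orthogonal Artin representation $\tau$, this applies to $V=\sigma\otimes\tau$ and
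\[
W(A/K,\tau)=(-1)^{\langle\rho_T,\tau\rangle}\det(\rho_T\otimes\tau)(-1)\,W(V).
\]
If $\tau$ has rational character, the decomposition can be chosen so that the product may be restricted to characters $\chi_j$ of order $4$ or $8$.
\end{theorem}

\begin{remark}\label{global}
A self-dual $\tau$ is the sum of an orthogonal and a symplectic representation, and $W(A/K,\tau)=1$ for symplectic $\tau$ (cf.\ \cite{Roh96,Sab07}). Indeed, the toric part contributes $1$ by Fact \ref{props}(vii). A tensor product of two symplectic representations lifts to the spin group, so it has root number $1$ by \cite{Del76}. Each Archimedean place contributes $(-1)^{\dim A\dim\tau}$ \cite[Lemma 2.1]{Sab07}. Hence Theorems \ref{oddA} and \ref{two} give $W(A/\KK,\tau)$ for every abelian variety over every global field and every self-dual $\tau$.
\end{remark}

In \S\ref{quad} we also remove tameness, for odd $p$, from Bisatt's criterion for the root number to be $1$ over all quadratic extensions.

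Several ingredients come from earlier work. Henniart \cite{Hen84}, building on \cite{DH81}, expressed wild $\varepsilon$-factors modulo $p$-power roots of unity through a gauge element. Our Proposition \ref{key} is a conjugate-symplectic form of his result, for which we give a direct proof. The element $d_\xi$ is a version of Kato's Swan conductor with differential values \cite{Kat87}, and its case $|G_1|=p$ is the basis of \cite{Kob02,Mel21,Bis21}. The formalism of conjugate-dual representations is due to Gan, Gross and Prasad \cite{GGP12}. For $p=2$, the reduction to characters follows the pattern of \cite{DD08}.

\section{Background on root numbers}

Let $n(\psi')$ be the largest $n$ such that an additive character $\psi'$ is trivial on $\m^{-n}$. A \emph{gauge} for a character $\chi$ with $a(\chi)\geqslant2$, relative to $\psi'$, is an element $c$ with $\chi(1+x)=\psi'(cx)$ whenever $v(x)\geqslant a(\chi)/2$. It has valuation $-a(\chi)-n(\psi')$. Its class modulo $1+\m$ is already determined by the $x\in\m^{a(\chi)-1}$.

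\begin{fact}\label{props}
Let $V$ be a representation of $\WW_K$ and $\psi'$ a non-trivial additive character of $K$.
\begin{enumerate}
\item $W(V,\psi')$ is multiplicative in $V$, and $W(V,\psi'(b\,\cdot))=(\det V)(b)W(V,\psi')$.
\item $W(V\oplus V^*,\psi')=(\det V)(-1)$. If $V$ is symplectic, $W(V)=\pm1$ is independent of $\psi'$.
\item $W(\Ind_{E/K}U,\psi')=\lambda^{\dim U}W(U,\psi'\circ\Tr_{E/K})$, where $\lambda=W(\Ind_{E/K}\one,\psi')$ has square $\sign_{E/K}(-1)$.
\item $W(V\otimes\eta,\psi')=(-1)^{a(V)+n(\psi')\dim V}W(V,\psi')$.
\item If $a=a(\chi)\geqslant2$ and $c$ is a gauge, then $W(\chi,\psi')$ is a positive multiple of
\[
\chi(c)^{-1}\psi'(c)\sum_{x\in\m^{\lfloor a/2\rfloor}/\m^{\lceil a/2\rceil}}\chi(1+x)^{-1}\psi'(cx).
\]
\item If wild inertia fixes no non-zero vector of $V$, there is $b\in K^\times$ of valuation $a(V)+n(\psi')\dim V$ such that $W(V\otimes\tau,\psi')=(\det\tau)(b)W(V,\psi')^{\dim\tau}$ for all tame $\tau$.
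\item If $\rho$ is a self-dual Artin representation, then $W(\rho\otimes\spe(2))=(-1)^{\langle\one,\rho\rangle}(\det\rho)(-1)$.
\end{enumerate}
\end{fact}

See \cite[\S3]{Tat79} for (i)--(iv), \cite[\S1]{Tat77} for (v), \cite[Th\'eor\`eme 4.6]{DH81} for (vi), and \cite{Roh96} or \cite[\S4]{Bis19} for (vii). Real powers of $\chi_{cyc}$ do not affect root numbers, so (vii) gives
\begin{equation}\label{split}
W(A/K,\tau)=(-1)^{\langle\rho_T,\tau\rangle}\det(\rho_T\otimes\tau)(-1)\,W(\sigma\otimes\tau).
\end{equation}
A symplectic Weil representation is the sum of a representation $Y\oplus Y^*$ and of irreducible symplectic ones. The latter have finite image \cite[\S3.3]{Bis19}.

Let $E/F$ be quadratic and $h\in\WW_F\setminus\WW_E$. A representation $U$ of $\WW_E$ is \emph{conjugate-orthogonal} (sign $+$) or \emph{conjugate-symplectic} (sign $-$) if it has a non-degenerate bilinear form with
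\[
B(gu,hgh^{-1}u')=B(u,u')\quad(g\in\WW_E),\qquad B(u',u)=\pm B(u,h^2u').
\]

\begin{fact}[{\cite[\S\S3--5]{GGP12}}]\label{ggp}
Let $\psi_0$ be a non-trivial additive character of $E$ that is trivial on $F$.
\begin{enumerate}
\item Signs multiply in tensor products. They are preserved by induction to $F$, and by restriction of self-dual representations from $F$. A character $\chi$ is conjugate-symplectic if and only if $\chi|_{F^\times}=\sign_{E/F}$, that is, if and only if $\Ind_{E/F}\chi$ is symplectic.
\item A conjugate-symplectic $U$ is the sum of irreducible conjugate-symplectic representations and of a \emph{hyperbolic} one, of the form $Y\oplus(Y^h)^*$. Moreover $W(U,\psi_0)=\pm1$.
\item $W(U,\psi_0)=1$ if $U$ is hyperbolic or conjugate-orthogonal.
\end{enumerate}
\end{fact}

For $p=2$ we use only the case of characters. There (iii) is the theorem of Fr\"ohlich and Queyrut \cite{FQ73}, proved in all characteristics in \cite[\S3]{Del76}.

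We record three consequences. If $F'/F$ does not contain $E$ and $E'=EF'$, then $\Ind_{E'/E}\one$ is the restriction of $\Ind_{F'/F}\one$. It is therefore conjugate-orthogonal, and
\begin{equation}\label{ind}
W(\Ind_{E'/E}U,\psi_0)=W(U,\psi_0\circ\Tr_{E'/E}).
\end{equation}
If $E/F$ is unramified and $U$ is conjugate-symplectic, then $U\otimes\eta$ is conjugate-orthogonal, so
\begin{equation}\label{unr}
W(U,\psi_0)=(-1)^{a(U)+n(\psi_0)\dim U}.
\end{equation}
In this situation let $\delta\in E$ be a unit of trace zero. Take $\psi_0=\psi'(\Tr_{E/F}(\delta\,\cdot))$, where $\psi'$ is a character of $F$ with $n(\psi')=0$. Then Fact \ref{props}(i) and (iii) give
\begin{equation}\label{unrind}
W(\Ind_{E/F}U)=(-1)^{a(U)}(\det U)(\delta).
\end{equation}

The next lemma restates the computations of \cite[\S3]{Bis19}.

\begin{lemma}\label{tame}
Let $V$ be tame and symplectic. If $p=2$, then $W(V)=(-1)^{o(V)}$. If $p$ is odd, then
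\[
W(V)=\leg{-1}q^{\mu_V(-1)/2}\prod_\zeta\bigl(\epsilon\,\zeta^{(q^r-\epsilon)/2}\bigr)^{\mu_V(\zeta)}.
\]
Here $\zeta$ runs over representatives for the orbits of the eigenvalues $\ne\pm1$ of $\iota$ under inversion and $q$-th powers, $2r$ is the size of the orbit, and $\epsilon=\pm1$ is defined by $\zeta^{q^r}=\zeta^\epsilon$.
\end{lemma}

\begin{proof}
An irreducible tame representation has the form $Y=\Ind_{E/K}\chi$, with $E/K$ unramified and $\chi$ sending a generator of the residue units to an eigenvalue $\zeta$. We have $W(Y\oplus Y^*)=\chi(-1)$, which is $1$ for $p=2$ and $\zeta^{(q_E-1)/2}$ otherwise. This agrees with the formula; for $\epsilon=-1$ both sides are $1$.

If $Y$ is symplectic, then $\epsilon=-1$, $[E:K]=2r$ and $\chi$ is conjugate-symplectic over the subfield of index $2$. By \eqref{unrind}, $W(Y)=-\chi(\delta)$. This is $-1$ for $p=2$ and $-\zeta^{(q^r+1)/2}$ otherwise.
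\end{proof}

We also need a standard variant of the fact that supersolvable groups are monomial.

\begin{lemma}\label{monomial}
Let $H$ be a finite supersolvable group, $Z$ an abelian normal subgroup and $\theta$ an irreducible symplectic representation. Then there are subgroups $Z\subset J^+\subset J$ with $[J:J^+]=2$, and a character $\chi$ of $J^+$, such that $\Ind_{J^+}^J\chi$ is symplectic and $\theta\cong\Ind_{J^+}^H\chi$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, and may assume that $\theta$ is faithful. Let $J^+\supset Z$ be a maximal abelian normal subgroup. As $H$ is supersolvable, $J^+$ is its own centraliser. Let $\chi$ be a character in $\theta|_{J^+}$ and $J$ the stabiliser of $\{\chi,\chi^{-1}\}$. The sum of the $\chi^{\pm1}$-eigenspaces is a symplectic representation of $J$ that induces $\theta$. If $J\neq H$, we conclude by induction. If $J=H$, then $\chi$ is faithful, so each element of $H$ centralises or inverts $J^+$. Hence $[H:J^+]=2$ and $\theta\cong\Ind\chi$.
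\end{proof}

\section{Odd residue characteristic}

In this section $p$ is odd, $\xi\in X$ is a character of $G_i/G_{i+1}$, and $L_j$ is the subfield of $L$ fixed by $G_j$.

\subsection{Leading terms of gauges}
Up to $\sim$, the element $\partial(g)$ is independent of $\pi_L$, and $h\partial(g)\sim\partial(hgh^{-1})$ for $h\in G$. Also $\partial(g^{-1})\sim-\partial(g)$ for $g\in G_1$ \cite[IV, \S2]{Ser79}. Hence
\begin{equation}\label{equiv}
h(d_\xi)\sim d_{h\xi},\qquad d_{\xi^{-1}}\sim-d_\xi .
\end{equation}

\begin{lemma}\label{D}
For $\xi\in X_{ram}$ there is $D_\xi\in E_\xi$ with $D_\xi\sim d_\xi^{|G_1|^2}$ and $\Tr_{E_\xi/F_\xi}D_\xi=0$. Its valuation is odd.
\end{lemma}

\begin{proof}
We have $d_\xi^{|G_1|}\sim\N_{L/L_1}d_\xi$, and the class of this element is fixed by $\Gal(L_1/E_\xi)$. As $L_1/E_\xi$ is tame, $H^1(L_1/E_\xi,1+\m_{L_1})=0$. Hence $d_\xi^{|G_1|^2}\sim x$ for some $x\in E_\xi$. By \eqref{equiv} its conjugate over $F_\xi$ satisfies $\bar x\sim-x$, so we may take $D_\xi=(x-\bar x)/2$. In a tamely ramified quadratic extension, non-zero elements of trace zero have odd valuation.
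\end{proof}

The point of the next lemma is that the answer does not depend on the field $M$, which may be wildly ramified over $K$.

\begin{lemma}\label{gauge}
Let $K\subset M\subset L_i$, and let $\chi$ be a character of $\Gal(L/M)$ that restricts to $\xi$ on $G_i$. Then any gauge $c$ for $\chi$ relative to $\psi_M$ satisfies $c\sim-d_\xi^{-1}$.
\end{lemma}

\begin{proof}
We first reduce to $M=L_i$. The $i$-th ramification group of $L_i/M$ is trivial, and $s=a(\chi)-1$ is the value at $i$ of its Herbrand function $\varphi_{L_i/M}$. So for $y\in\m_{L_i}^i$,
\[
\Tr_{L_i/M}y\in\m_M^s,\qquad\N_{L_i/M}(1+y)\equiv1+\Tr_{L_i/M}y\bmod\m_M^{s+1}.
\]
Indeed, in a tower of cyclic steps of prime degree, we are above the ramification break at each step, and there this is \cite[V, \S\S2--3]{Ser79}. Thus $\xi=\chi\circ\N_{L_i/M}$, which has conductor exponent $i+1$, satisfies
\begin{equation}\label{g1}
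\xi(1+y)=\psi_{L_i}(cy)\qquad(y\in\m_{L_i}^i).
\end{equation}

Next let $J\subset G_1$ be a subgroup, put $\pi_J=\N_{L/L^J}\pi_L$, and let $g\in G_0\setminus J$. We claim that
\begin{equation}\label{g2}
1-g(\pi_J)/\pi_J\sim\prod_{h\in gJ}\partial(h).
\end{equation}
Write $f(x)=\prod_{h\in J}(x-h\pi_L)=\sum a_jx^j$. Then $a_0=-\pi_J$ and $a_j\in\OO_{L_0}[a_0]$, so $ga_0-a_0$ divides each $ga_j-a_j$. Hence
\[
\prod_{h\in gJ}(\pi_L-h\pi_L)=(gf-f)(\pi_L)\sim ga_0-a_0 .
\]
Dividing by $\pi_L^{|J|}\sim\pi_J$ proves the claim.

Let $\varpi=\pi_{G_i}$ have minimal polynomial $P$ of degree $n$ over $L_0$, and put $b=P'(\varpi)/\varpi^{n-1}$. By \eqref{g2}, $b\sim\prod_{g\in G_0\setminus G_i}\partial(g)$. By Euler's formula, the trace to $L_0$ of $\varpi^j/P'(\varpi)$ is $0$ for $0\leqslant j<n-1$ and $1$ for $j=n-1$. As $P$ is Eisenstein, it lies in $\m_{L_0}$ for $j\geqslant n$. Therefore
\begin{equation}\label{g3}
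\psi_{L_i}(x/b)=\zeta_p^{\tr x}\qquad(x\in\OO_{L_i}).
\end{equation}

Finally let $J=\ker\xi$, choose $g\in G_i$ with $\xi(g)=\zeta_p$, and put $b'=\N_{L^J/L_i}(g(\pi_J)/\pi_J-1)$. By \eqref{g2}, $b'\sim-\prod_{h\in gJ}\partial(h)^p$. The explicit reciprocity law for the cyclic extension $L^J/L_i$ of degree $p$ states that
\[
\xi(1+b'x)=\zeta_p^{\tr x}\qquad(x\in\OO_{L_i});
\]
see \cite[XV, \S3]{Ser79}, where the Artin map is the inverse of ours. Comparing this with \eqref{g1} and \eqref{g3} gives $c\sim(bb')^{-1}\sim-d_\xi^{-1}$.
\end{proof}

\subsection{The ramified self-dual case}
Fix $\xi\in X_{ram}$ and write $E/F$ for $E_\xi/F_\xi$. Take $D_\xi$ of trace zero and put
\[
\delta=-D_\xi^{-1},\qquad\psi_0(x)=\psi_E(\delta x).
\]
Then $\psi_0$ is trivial on $F$. With this additive character the wild root numbers disappear.

We shall twice use the following observation. If $E'/F'$ is ramified quadratic and a non-trivial additive character $\psi'$ of $E'$ is trivial on $F'$, then $n(\psi')$ is even. This holds because $\m_{E'}^{2j}=\m_{F'}^j+\m_{E'}^{2j+1}$.

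\begin{proposition}\label{key}
If $U$ is a conjugate-symplectic representation of $\WW_E$, unramified over $L$, on which $G_i$ acts through $\xi$, then $W(U,\psi_0)=1$.
\end{proposition}

\begin{proof}
By Fact \ref{ggp} we may assume that $U$ is irreducible. As $\xi\ne\xi^{-1}$, the symplectic representation $\Ind_{E/F}U$ is irreducible, so it has finite image. After an unramified enlargement of $L$, which changes neither $G$ nor $d_\xi$, it factors through $H=\Gal(L/F)$. Put $H^+=\Gal(L/E)$.

\emph{Reduction to characters.} Apply Solomon's induction theorem \cite[Theorem 8.10]{Isa76} to $H/G_i$. It shows that an odd multiple of $\one_H$ is a $\Z$-linear combination of representations $\Ind_S^H\one$, where $S\supset G_i$ and $S/G_i$ has a cyclic normal subgroup of $2$-power index. Since $W(U,\psi_0)=\pm1$, it suffices to prove that
\[
W\bigl(U\otimes(\Ind_S^H\one)|_{H^+},\psi_0\bigr)=1
\]
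for each such $S$.

If $S\subset H^+$, this representation is hyperbolic. Otherwise it is $\Ind_{S^+}^{H^+}(U|_{S^+})$, where $S^+=S\cap H^+$. By \eqref{ind} and Fact \ref{ggp}, we need only treat the irreducible conjugate-symplectic summands $U'$ of $U|_{S^+}$.

The group $S/\ker\xi$ is supersolvable, and $\theta=\Ind_{S^+}^SU'$ is irreducible and symplectic. Lemma \ref{monomial}, with $Z=G_i/\ker\xi$, gives $G_i\subset J^+\subset J\subset S$ and a character $\chi$ of $J^+$ inducing $\theta$. Replacing $\chi$ by its $J$-conjugate $\chi^{-1}$ if necessary, we have $\chi|_{G_i}=\xi$. Then $J^+$ fixes $\xi$ and $J\setminus J^+$ inverts it, so $J^+=J\cap H^+$. Taking $\xi$-eigenspaces gives $U'\cong\Ind_{J^+}^{S^+}\chi$.

Let $E'/F'$ be the quadratic extension corresponding to $J^+\subset J$. Then $\chi$ is conjugate-symplectic for $E'/F'$. By \eqref{ind}, it remains to show that $W(\chi,\psi_{E'}(\delta\,\cdot))=1$.

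\emph{Characters.} Let $c$ be a gauge for $\chi$ relative to $\psi_{E'}$. By Lemma \ref{gauge} and \eqref{equiv}, $c\sim-d_\xi^{-1}$ and $\bar c\sim-c$. So $c'=(c-\bar c)/2$ has trace zero and $c'\sim c$. The element $\delta/c'$ of $F'$ satisfies
\[
\delta/c'\sim(c'^2)^{(|G_1|^2-1)/2}.
\]
The exponent is even and $c'^2\in F'$. So $\delta/c'$ is a square in $F'$, and $\chi(\delta/c')=1$. We may therefore use $\psi'=\psi_{E'}(c'\,\cdot)$ in place of $\psi_{E'}(\delta\,\cdot)$.

The character $\psi'$ is trivial on $F'$. Relative to it, $\chi$ has the gauge $c/c'\in1+\m_{E'}$, so $a(\chi)+n(\psi')=0$. If $E'/F'$ is unramified, then $W(\chi,\psi')=1$ by \eqref{unr}. If it is ramified, then $a(\chi)=-n(\psi')$ is even, and Fact \ref{props}(v) gives $W(\chi,\psi')=\chi(c/c')^{-1}\psi'(c/c')$. This is both a sign and a root of unity of $p$-power order, so it is $1$.
\end{proof}

\begin{proposition}\label{tameside}
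If $U$ is a tame conjugate-symplectic representation of $\WW_E$, then
\[
W(U,\psi_0)=(-1)^{\langle\kappa_\xi,U\rangle+o(U)}.
\]
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_\xi$, $\gamma=\gamma_E$, $e=e(E/K)$ and $s=v_E(D_\xi)$. On units, $\kappa$ is the quadratic residue symbol. Since $\gamma^2=\leg{-1}{q_E}$ and $(\delta,D_\xi)_E=1$, we have
\[
\kappa(\delta)=\gamma^{-s}\leg{(-1)^{(s-1)/2}e}{q_E}=\gamma^{-1}\leg e{q_E}.
\]
Hence $\kappa$ is trivial on $\N_{E/F}\delta=-\delta^2$, which has odd valuation in $F$. So $\kappa$ is conjugate-symplectic. As $F^\times(1+\m_E)$ has index $2$ in $E^\times$, the only other tame conjugate-symplectic character is $\kappa\eta$.

On $\OO_E$ we have $\psi_E(x)=\zeta_p^{e\tr x}$. Gauss's evaluation of the quadratic Gauss sum and the Hasse--Davenport relation give
\[
W(\kappa,\psi_E)=W(\kappa\eta,\psi_E)=-\gamma\leg e{q_E}.
\]
By Fact \ref{props}(i), $W(\kappa,\psi_0)=-1$ and $W(\kappa\eta,\psi_0)=1$. The formula thus holds for characters. It also holds for hyperbolic representations, where both sides are $1$.

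It remains to show that $W(U,\psi_0)=-1$ if $U$ is irreducible and $\dim U>1$. Write $U=\Ind_{E'/E}\chi$, with $E'/E$ unramified and the conjugates of $\chi$ distinct on units. The extension $E'/F$ is abelian, and $\chi^{-1}=\chi^h$ for some $h\in\Gal(E'/F)$ that is non-trivial on $E$. Then $h^2\in\Gal(E'/E)$ fixes $\chi$, so $h^2=1$. Let $F'$ be the fixed field of $h$. Since $\chi$ occurs just once in $U|_{E'}$, it is conjugate-symplectic for $E'/F'$.

If $E'/F'$ were ramified, $\chi$ would have order at most $2$ on units, forcing $E'=E$. So $E'/F'$ is unramified. The character $\psi_0\circ\Tr_{E'/E}$ is trivial on $F'$, and $n(\psi_0\circ\Tr_{E'/E})=n(\psi_0)$ is even. Now \eqref{ind} and \eqref{unr} give $W(U,\psi_0)=(-1)^{a(\chi)}=-1$.
\end{proof}

\subsection{Decomposition of the representation}

\begin{proof}[Proof of Theorem \ref{odd}]
We have
\[
V=V^{G_1}\oplus\bigoplus_{\xi\in X/G}V(\xi),\qquad V(\xi)=\Ind_{E_\xi/K}V_\xi .
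\]
The operation $U\mapsto U^t$ fixes $V^{G_1}$ and commutes with these inductions. For any $U$, the character $\det U/\det U^t$ is trivial on the elements of $\Gamma$, so it has $p$-power order. The symplectic form pairs $V_\xi$ perfectly with $V_{\xi^{-1}}$, and trivially with the other eigenspaces.

Suppose that $\xi^{-1}$ is not conjugate to $\xi$. Then $V(\xi^{-1})\cong V(\xi)^*$, and this pair contributes $(\det V(\xi)/\det V(\xi)^t)(-1)=1$ to $W(V)/W(V^t)$.

Otherwise $E/F=E_\xi/F_\xi$ is quadratic. Composing the pairing with the action of $h^{-1}$, for $h\in\WW_F\setminus\WW_E$, shows that $V_\xi$ and $V_\xi^t$ are conjugate-symplectic. For any non-trivial $\psi_0$ that is trivial on $F$,
\[
\frac{W(V(\xi))}{W(V(\xi)^t)}=\frac{W(V_\xi,\psi_E)}{W(V_\xi^t,\psi_E)}=\frac{W(V_\xi,\psi_0)}{W(V_\xi^t,\psi_0)}.
\]
The first equality is inductivity. The second holds up to a value of $\det V_\xi/\det V_\xi^t$, hence exactly, because the outer terms are signs.

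If $E/F$ is unramified, then by \eqref{unr} the last ratio is $-1$ to the power
\[
a(V_\xi)-a(V_\xi^t)=\sw(V_\xi)+\dim(V_\xi^t)^I.
\]
If $E/F$ is ramified, it is $(-1)^{\langle\kappa_\xi,V_\xi^t\rangle+o(V_\xi^t)}$ by Propositions \ref{key} and \ref{tameside}.
\end{proof}

\section{Residue characteristic two}

In this section $p=2$.

\subsection{The formula}

\begin{lemma}\label{bracket}
In Definition \ref{symbol}, $\tilde\chi$ is additive, the element $c$ exists, and $W(\Ind_{E/F}\chi)=[\chi]$.
\end{lemma}

\begin{proof}
Additivity is clear for even $a$. For odd $a$, the element $\varpi$ exists because every residue class is a square. Each of the functions $\chi(1+\varpi u)$ and $\zeta_4^{T(u)}$ satisfies $\phi(u+u')=(-1)^{\tr uu'}\phi(u)\phi(u')$, so their product is additive.

The $L$-function of the sums $\sum_{u\in\F_{2^f}}\zeta_4^{T(u)}$ is that of a primitive character of $(\F_2[t]/t^3)^\times$. It is therefore linear, equal to $1+(1+\zeta_4)z$, and the sums are $-(-1-\zeta_4)^f$. By Fact \ref{props}(v),
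\begin{equation}\label{lamp}
W(\chi,\psi_E)=\chi(c)^{-1}\psi_E(c)\,\epsilon(\chi)\qquad\text{whenever $\psi_E(c\,\cdot)$ extends $\tilde\chi$.}
\end{equation}

For unramified $E/F$, the value of the root number is \eqref{unrind}. So let $E/F$ be ramified, and put $a=a(\chi)$ and $d=a(\omega)\geqslant2$. As $\chi$ extends $\omega$, we have $a\geqslant2d-1$. Equality holds if $a$ is odd, since then $\m_E^{a-1}=\m_F^{(a-1)/2}+\m_E^a$.

We check that $\tilde\chi$ and $\tilde\omega$ agree on $\m_E^{\lfloor a/2\rfloor}\cap F$. If $a$ or $d$ is even, both equal $\omega(1+x)$ there. If $a$ and $d$ are odd, both are defined by the same formula, with the same $\varpi\in F$. Hence they extend to a common additive character of $E$, and $c$ exists.

Put $t=\Tr_{E/F}c$. Then $\psi_F(t\,\cdot)$ extends $\tilde\omega$, and $\psi_F(t)=\psi_E(c)$. By Fact \ref{props}(iii) and \eqref{lamp},
\[
W(\Ind_{E/F}\chi)=\omega(-1)\frac{W(\chi,\psi_E)}{W(\omega,\psi_F)}=\chi(-t/c)\frac{\epsilon(\chi)}{\epsilon(\omega)}.\qedhere
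\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
An irreducible symplectic summand of $V|_{K'}$ has finite image. It occurs in an irreducible summand of $V$, on which a central power of Frobenius must then act by a root of unity. So it factors through the $2$-group $\Gal(L/K')$, and Lemma \ref{monomial} gives the decomposition. By Fact \ref{props}(ii), (iii) and Lemma \ref{bracket},
\[
W(V|_{K'})=(\det Y)(-1)\prod_j\sign_{F_j/K'}(-1)\,[\chi_j].
\]

Write $V=V^{G_1}\oplus V^w$, a sum of symplectic representations. The first summand has root number $(-1)^{o(V^{G_1})}$ by Lemma \ref{tame}. It is unramified over $K'$, so $W(V|_{K'})=W(V^w|_{K'})$.

The extension $K'/K$ has odd degree. Hence $\Pi=\Ind_{K'/K}\one$ is tame, and the character $\det\Pi$, of order at most $2$, is unramified. Let $f$ be the residue degree, which is odd. The $f$-th power of a Frobenius element permutes the embeddings of $K'$ in $f$ blocks of size $m$. It acts on each as an affine map of $\Z/m\Z$ with slope $q^f$. By Zolotarev's lemma, $(\det\Pi)(\pi_K)=\leg qm$. Now Fact \ref{props}(iii) and (vi) give
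\[
W(V^w|_{K'})=W(V^w\otimes\Pi)=\leg qm^{a(V^w)}W(V^w).
\]
Since $a(V^w)\equiv\sw(V)\bmod2$, this proves the formula for $W(V)$. The formula for $W(A/K,\tau)$ is \eqref{split}.

For the last assertion, let $\theta_j=\Ind_{E_j/K'}\chi_j$ run once over the irreducible symplectic representations of odd multiplicity in $V|_{K'}$. The character of $\rho_B$ is rational \cite[Theorem 3]{ST68}, so that of $V$ takes values in $\Q(\sqrt2)$. Hence $\operatorname{Aut}(\C/\Q(\sqrt2))$ permutes the $\theta_j$, in orbits of $2$-power size. It preserves their root numbers, since $\varepsilon$-factors are equivariant and have absolute value a power of $\sqrt2$. So only the $\theta_j$ with character in $\Q(\sqrt2)$ contribute.

By Roquette's theorem \cite{Roq58,For87}, an irreducible character of a $2$-group is induced from a faithful character of a cyclic, dihedral, semidihedral or generalised quaternion subquotient, with the same field of values. For a symplectic character only the last type can occur. Values in $\Q(\sqrt2)$ force the subquotient to have order $8$ or $16$. We may then take $\chi_j$ of order $4$ or $8$.
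\end{proof}

\subsection{Leading terms do not suffice}

\begin{proposition}\label{sharp}
For every $n$ there are a $2$-adic field $K$, elliptic curves $A,A'$ over $K$ with good reduction over the same $L$, and an automorphism $\alpha$ of $G$, such that:
\begin{enumerate}
\item $\alpha$ is the identity on $G_0$, so it preserves every $\partial(g)$;
\item $g$ and $\alpha(g)$ act in the same way on $(L^{ur})^\times/(1+\m^n)$, for all $g\in G$;
\item $\rho_{A'}\cong\rho_A\circ\alpha$, but $W(A'/K)=-W(A/K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The curve $A:y^2=x^3-x$ has conductor $32$ and potentially good reduction, so its Swan conductor over $\Q_2$ is $3$. Let $K=\Q_2(2^{1/m})$, with $m\geqslant n$ odd. Then $\sw(\sigma)=3m$, and $a(\sigma)$ is odd. Let $A'$ be the unramified quadratic twist of $A$. By Fact \ref{props}(iv), the two root numbers differ.

Take $L=K(A[3])$, so that $\sigma$ embeds $G_0$ in $\operatorname{SL}_2(\C)$. Let $G_i$ be the last non-trivial ramification group. Then $2i\geqslant\sw(\sigma)$, so $i\geqslant n$. The $2$-group $G_i$ contains an element $z$ acting as $-1$, and $z$ is central in $G$. Put $\alpha(g)=g$ if $\eta(g)=1$, and $\alpha(g)=zg$ otherwise. Then $\rho_A\circ\alpha=\rho_A\otimes\eta$, and (ii) holds because $z\in G_n$.
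\end{proof}

\section{The twisted root number}

We return to odd $p$.

\begin{proof}[Proof of Theorem \ref{oddA}]
Theorem \ref{bisatt} applies to $\sigma^t$, since $\iota$ is an element of inertia. So Theorem \ref{odd} gives $W(\sigma)=(-1)^{l(\sigma)}\prod_eW_{q,e}^{m_e}$. The character $\det\rho_T$ has order at most $2$ and sends $\iota$ to $(-1)^{m_T}$. Hence $(\det\rho_T)(-1)=W_{q,2}^{m_T}$, and the first formula follows from \eqref{split}.

In the second formula, the toric factor of \eqref{split} accounts for $l_1$ and for $(\det\tau)(-1)^{\dim\rho_T}$. Theorem \ref{odd}, applied to $\sigma\otimes\tau$ and to $\sigma$, accounts for $l_3$. As $\det\tau=\det\tau^t$ and $\dim A=\dim\rho_T+\frac12\dim\sigma$, it remains to prove that
\begin{equation}\label{tt}
W(\sigma^t\otimes\tau^t)=W(\sigma^t)^{\dim\tau}(\det\tau)(-1)^{\frac12\dim\sigma}(-1)^{l_2}.
\end{equation}
This is the tame formula of \cite{Sab07,Bis19}, which we rederive in the present form.

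For a summand $Y\oplus Y^*$ of $\sigma^t$, the identity holds without the last factor, by Fact \ref{props}(ii). Let $\theta=\Ind_{E/K}\chi$ be an irreducible symplectic summand of dimension $2r$, with eigenvalue $\zeta$, as in Lemma \ref{tame}. Let $F$ be the subfield of index $2$ in $E$. By \eqref{unrind},
\[
W(\theta\otimes\tau^t)=(-1)^{\dim\tau-\mu_\tau(\zeta)}\chi(\delta)^{\dim\tau}(\det\tau)(\N_{F/K}(-\delta^2)).
\]
The character $\det\tau$ is ramified exactly when $\mu_\tau(-1)$ is odd, and $\delta^2$ is a non-square unit of $F$. Since $W(\theta)=-\chi(\delta)$, we obtain
\[
W(\theta\otimes\tau^t)=W(\theta)^{\dim\tau}(\det\tau)(-1)^r(-1)^{\mu_\tau(\zeta)+\mu_\tau(-1)}.
\]

Consider an orbit of $\zeta\mapsto\zeta^q$ on the primitive $e$-th roots of unity, $e\geqslant3$. If it is stable under inversion, the number of $\theta$ belonging to it is congruent to $m_e$ modulo $2$. If not, there is no such $\theta$, and the orbit and its inverse contribute equally to $l_2$. This proves \eqref{tt}.
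\end{proof}

\section{An example}\label{example}

Let $p$ be odd and $K/\Q_p$ finite. Let $f$ be a monic Eisenstein polynomial of degree $p$ whose splitting field $M$ is totally ramified and dihedral of degree $2p$. Let $E$ be the quadratic subfield, $\omega=\sign_{E/K}$, and $s$ the ramification break of $M/E$, which is odd. Let $A$ be the Jacobian of $y^2=f(x)$, and $\tau=\Ind_{E/K}\xi$ any irreducible two-dimensional representation of $\Gal(M/K)$. We claim that
\[
W(A/K)=w^{\frac{p-1}2},\qquad W(A/K,\tau)=\leg2qw,\qquad\text{where }\ w=-\leg{-1}q^{\frac{s+1}2}\omega(f(0)).
\]

Let $r$ be a root of $f$, let $g\in G_1$ satisfy $\xi(g)=\zeta_p$, and put $\beta=gr-r$. The substitution $x=r+\beta x'$, $y=\beta^{p/2}y'$ gives good reduction over $M(\sqrt\beta)$, with special fibre $y'^2=x'^p-x'$. We take $L^{ur}=M(\sqrt\beta)^{ur}$, and for $\Gamma$ the image of $\WW_{K(r)}$. Then $\iota^2$ acts as $-1$, so $m_4=\frac{p-1}2$. Also $X_{ur}=\emptyset$ and $X_{ram}=\{\xi^a:1\leqslant a\leqslant\frac{p-1}2\}$.

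On the Tate module, $g$ acts as the translation $\varrho:x'\mapsto x'+1$. The Frobenius endomorphism is $-\sum_{u\in\F_q^\times}\leg u{\F_q}\varrho^{\tr u}$ by \cite[\S2]{Bis21}. Dualising, we find that each $\sigma_{\xi^b}$ with $p\nmid b$ is a line, on which $\WW_M$ acts through
\[
x\mapsto\gamma_E^{v_M(x)}(x,-b\beta)_M.
\]
By Lemma \ref{gauge} we may compute $d_{\xi^a}$ from $M/K$. As $v_M(r)=2$, this gives $d_{\xi^a}\sim a^{-1}(-\beta/r)^p$. So $\kappa_{\xi^a}$ restricts on $\WW_M$ to
\[
x\mapsto\gamma_E^{v_M(x)}\bigl(x,(-1)^{\frac{s+1}2}2a\beta r\bigr)_M.
\]
Since $r^p\sim-f(0)$, the root $r$ is a square in $M$ exactly when $\omega(f(0))=1$. Therefore
\[
(-1)^{\langle\kappa_{\xi^a},\,\sigma^t_{\xi^b}\rangle}=\leg{-2ab}qw .
\]
Taking $b=a$ and multiplying by $W_{q,4}^{m_4}$ gives the value of $W(A/K)$.

For $V=\sigma\otimes\tau$ we have $W(V^t)=W_{q,4}^{p-1}=1$. Moreover $V^t_{\xi^a}=\sigma^t_{\xi^{a-1}}\oplus\sigma^t_{\xi^{a+1}}$, where the first summand is omitted if $a=1$. The terms of $l(V)$ indexed by $(a,b)$ and $(b,a)$ cancel. This leaves only $a=\frac{p-1}2$, $b\equiv-a\bmod p$, and the claim follows.

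For $p=3$, the first formula agrees with \cite{Kob02}. Over $\Q_5$, the polynomials $x^5+10x^2+5$ and $x^5+15x^2+5$ have $E=\Q_5(\sqrt{10})$ and $E=\Q_5(\sqrt5)$ respectively. Both Jacobians have root number $1$, while their twisted root numbers are $-1$ and $1$. Here $\tau$ has irrational character, so it is not a virtual permutation representation.

\section{Root numbers over quadratic extensions}\label{quad}

As in \cite[\S7]{Bis19}, $A/K$ is called \emph{lawful} if $W(A/F)=1$ for every quadratic extension $F/K$. Over a global field, lawfulness at all places means that all quadratic twists have the same root number. Write $\sigma=\sigma^{G_1}\oplus\sigma^w$ and put
\[
W_g=\prod_{2\nmid e}W_{q,e}^{m_e(\sigma^{G_1})}\prod_{e=4\text{ or }2\|e}W_{q,e/2}^{m_e(\sigma^{G_1})}.
\]

\begin{theorem}
Let $p$ be odd and let $A/K$ be any abelian variety. There is $\Delta\in K^\times$ with
\[
\Delta\sim(-1)^{\frac12\dim\sigma^w}\prod_{\xi\in X}d_\xi^{\dim\sigma_\xi}.
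\]
For every quadratic extension $F/K$, with character $\nu$,
\[
W(A/F)=\nu(\Delta)\,(-1)^{\langle\rho_T,\one\oplus\nu\rangle}\,W_g^{a(\nu)}.
\]
Thus $A/K$ is lawful if and only if this sign is $1$ for each of the three quadratic characters $\nu$.
\end{theorem}

\begin{proof}
The toric part contributes $(-1)^{\langle\rho_T,\one\oplus\nu\rangle}$, by Fact \ref{props}(vii). The tame part $\sigma^{G_1}$ contributes $W_g^{a(\nu)}$, by Theorem \ref{bisatt} with $q$ replaced by $q^2$ or $\iota$ by $\iota^2$.

Each irreducible summand of $\sigma_\xi$ is an unramified twist of a representation of $\Gal(L/E_\xi)/\ker\xi$, after an unramified enlargement of $L$. Apply Brauer's theorem to the trivial character of $\Gal(L_i/E_\xi)$. The preimage of an elementary subgroup is a central extension of it, hence nilpotent. Its irreducible representations are thus induced from characters of subgroups containing the centre. We obtain
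\[
\sigma^w=\sum_jn_j\Ind_{M_j/K}\chi_j\qquad(n_j\in\Z),
\]
where each $\chi_j$ is an unramified twist of a character as in Lemma \ref{gauge}.

Let $c_j$ be a gauge for $\chi_j$ relative to $\psi_{M_j}$. By Lemma \ref{gauge} and \eqref{equiv}, and because $\dim\sigma^w$ is even,
\[
c:=\prod_j\N_{M_j/K}(c_j)^{-n_j}\sim\prod_{\xi\in X}d_\xi^{\dim\sigma_\xi}.
\]
So we may take $\Delta=(-1)^{\frac12\dim\sigma^w}c$. As $\nu$ is tame, Fact \ref{props}(iii) and (v) give $W(\sigma^w\otimes\nu)=\nu(c)W(\sigma^w)$. Finally,
\[
W(\sigma^w|_F)=\nu(-1)^{\frac12\dim\sigma^w}W(\sigma^w)W(\sigma^w\otimes\nu)=\nu(\Delta).\qedhere
\]
\end{proof}

\begin{thebibliography}{GGP12}
\bibitem[Bis19]{Bis19} M. Bisatt, \emph{Explicit root numbers of abelian varieties}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1711.09961.
\bibitem[Bis21]{Bis21} M. Bisatt, \emph{Root number of the Jacobian of $y^2=x^p+a$}, arXiv:2102.05720.
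\bibitem[Del76]{Del76} P. Deligne, \emph{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale}, Invent. Math. 35 (1976), 299--316.
\bibitem[DH81]{DH81} P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981), 89--118.
\bibitem[DD08]{DD08} T. Dokchitser and V. Dokchitser, \emph{Root numbers of elliptic curves in residue characteristic 2}, Bull. Lond. Math. Soc. 40 (2008), 516--524.
\bibitem[DD11]{DD11} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. Reine Angew. Math. 658 (2011), 39--64.
\bibitem[For87]{For87} C. E. Ford, \emph{Characters of $p$-groups}, Proc. Amer. Math. Soc. 101 (1987), 595--601.
\bibitem[FQ73]{FQ73} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. 20 (1973), 125--138.
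\bibitem[GGP12]{GGP12} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.
\bibitem[Hen84]{Hen84} G. Henniart, \emph{Galois $\varepsilon$-factors modulo roots of unity}, Invent. Math. 78 (1984), 117--126.
\bibitem[Isa76]{Isa76} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem[Kat87]{Kat87} K. Kato, \emph{Swan conductors with differential values}, Adv. Stud. Pure Math. 12 (1987), 315--342.
\bibitem[Kob02]{Kob02} S. Kobayashi, \emph{The local root number of elliptic curves with wild ramification}, Math. Ann. 323 (2002), 609--623.
\bibitem[Mel19]{Mel19} L. Melninkas, \emph{On the root numbers of abelian varieties with real multiplication}, arXiv:1912.10263.
\bibitem[Mel21]{Mel21} L. Melninkas, \emph{Root numbers of $5$-adic curves of genus two having maximal ramification}, arXiv:2102.07745.
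\bibitem[Roh96]{Roh96} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers}, Compositio Math. 100 (1996), 311--349.
\bibitem[Roq58]{Roq58} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958), 241--250.
\bibitem[Sab07]{Sab07} M. Sabitova, \emph{Root numbers of abelian varieties}, Trans. Amer. Math. Soc. 359 (2007), 4259--4284.
\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.
\bibitem[Tat77]{Tat77} J. Tate, \emph{Local constants}, in Algebraic number fields (Durham, 1975), Academic Press, 1977, 89--131.
\bibitem[Tat79]{Tat79} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 3--26.
\end{thebibliography}

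\end{document}
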